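# Ensemble qubit control with a single field: chirped pulses of any amplitude and almost exponential accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study population inversion for a continuum of two-level systems with unknown resonance frequency and coupling strength, driven by one bounded real control. Robin, Augier, Boscain and Sigalotti proved that chirped pulses of vanishing amplitude achieve an error $T^{-1+\eta}$ in time $T$, for every $\eta>0$, provided that the frequencies spread over a ratio smaller than three. They asked whether the amplitude can be kept fixed. We show that it can, whatever its size, and we give the criterion that decides whether the pulse inverts. We then prove that, for every range of frequencies and every bound on the control, the optimal error lies between $e^{-CT}$ and $Ce^{-cT/\log T}$. As an application, every smooth family of gates can be approached faster than any power of $1/T$.

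## 1 Introduction

This paper concerns the family of Schrödinger equations
$$
i\frac{d\psi}{dt}=\big(\lambda\sigma_z+\delta\, w(t)\sigma_x\big)\psi,\qquad \psi(0)=e_2. \tag{1}
$$
Here $\psi=(\psi_1,\psi_2)$, $(e_1,e_2)$ is the canonical basis of $\mathbb C^2$, $\sigma_x,\sigma_y,\sigma_z$ are the Pauli matrices, and the control $w$ is real. The parameter $d=(\lambda,\delta)$ is only known to belong to
$$
\mathcal D=[\lambda_0,\lambda_1]\times[\delta_0,\delta_1],\qquad 0<\lambda_0<\lambda_1,\quad 0<\delta_0\le\delta_1 .
$$
The aim is to bring all these systems close to $e_1$, up to a phase, with the same control. Since $|\psi_2|\le\min_\theta|\psi-e^{i\theta}e_1|\le\sqrt2\,|\psi_2|$, we measure the error by $|\psi_2|$.

**P:** *Given $K>0$, find controls that invert the population, and determine the decay as $T\to\infty$ of*
$$
\mathcal E(T)=\inf_{w\in L^\infty([0,T],[-K,K])}\ \max_{d\in\mathcal D}|\psi_2(T)|.
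$$

With two real controls, ensemble controllability is due to Li and Khaneja [10]; see also [1]. We first recall what is known for one control. Throughout, $c$ and $C$ are positive constants that may change from line to line.

### 1.1 Rotating wave and adiabatic approximations in cascade

Let $u,\nu\in C^2([0,1])$ satisfy
$$
\nu>0\ \text{on }[0,1],\qquad u>0\ \text{on }(0,1),\qquad u(0)=u(1)=0, \tag{2}
$$
and set $\nu_0=\nu(0)$, $\nu_1=\nu(1)$. For $\varepsilon_1,\varepsilon_2>0$ and $\varepsilon=\varepsilon_1\varepsilon_2$, the associated *chirped pulse* is
$$
w(t)=2\varepsilon_1u(\varepsilon t)\cos\phi(t),\qquad \dot\phi(t)=2\nu(\varepsilon t),\qquad 0\le t\le T=1/\varepsilon, \tag{3}
$$
with $\phi(0)$ arbitrary. In the notation of [14], $\lambda=E+\alpha$ and $\nu=E+\Delta'/2$.

Robin, Augier, Boscain and Sigalotti [14, Theorem 3] analysed (3) by a high-order rotating wave approximation (RWA) followed by an adiabatic approximation. They assume $\nu'\ge0$, $[\lambda_0,\lambda_1]\subset(\nu_0,\nu_1)$ and $\nu_1\le3\nu_0$. For every $N$ and for small $\varepsilon_1,\varepsilon_2$, they obtain
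$$
|\psi_2(T)|\le C_N\max\big(\varepsilon_2/\varepsilon_1,\ \varepsilon_1^{N-1}/\varepsilon_2\big). \tag{4}
$$
Thus $\mathcal E(T)=O(T^{-1+\eta})$ for all $\eta>0$ if $\lambda_1<3\lambda_0$. The second term in (4), which is the RWA error, forces the amplitude to vanish. The case where $\varepsilon_1$ is small and fixed and $\varepsilon_2\to0$ is left open in [14, Remark 6].

Liang, Boscain and Sigalotti [11, Theorem 1] extended the method to $n$ levels. For two levels and $\nu'>0$, their result does not need $\nu_1\le3\nu_0$ and bounds the error by
$$
C\big(\varepsilon_2\varepsilon_1^{-1}+\varepsilon_1^{3/2}\varepsilon_2^{-1/2}+\varepsilon_1+\varepsilon_1^{5/2}\varepsilon_2^{-3/2}\big).
$$
Their choice $\varepsilon_2=\varepsilon_1^{7/5}$ gives the rate $T^{-1/6}$ on any frequency range. To our knowledge, these are the best estimates available for **P**.

### 1.2 Adiabatic Floquet theory

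Instead of averaging the fast oscillations, one can follow the exact eigenvectors of the propagator over one period. This point of view is well established in physics [16, 6], and a rigorous adiabatic theorem motivated by chirped fields is given in [9]. The difficulty for an ensemble is to keep the two eigenvalues of that propagator apart for all $d\in\mathcal D$ at once. We show that this happens for (3) at every nonzero amplitude, and that more general waveforms allow it on any frequency range.

### 1.3 Statement of the population inversion results

**Theorem 1.** *Let $u,\nu$ satisfy (2), and let $\psi$ solve (1) with the control (3).*

*(a) Assume that $\nu'\ge0$, $\nu_0<\lambda_0$ and $\lambda_1<\min(\nu_1,3\nu_0)$. For every $\bar\varepsilon>0$ there is $C$ such that*
$$
|\psi_2(T)|\le C\,\varepsilon_2/\varepsilon_1\qquad\text{for all } d\in\mathcal D,\ \varepsilon_1\in(0,\bar\varepsilon],\ \varepsilon_2>0 .
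$$

*(b) Assume instead that*
$$
\Pi(\lambda)=\cos\frac{\pi\lambda}{2\nu_0}\,\cos\frac{\pi\lambda}{2\nu_1}
$$
*does not vanish on $[\lambda_0,\lambda_1]$. For every $\varepsilon_1>0$ there is $C$ such that, for all $d\in\mathcal D$ and $\varepsilon_2>0$,*
$$
|\psi_2(T)|\le C\varepsilon_2\quad\text{if }\Pi<0,\qquad\qquad|\psi_1(T)|\le C\varepsilon_2\quad\text{if }\Pi>0 .
$$

Our main result answers **P** up to a logarithm in the exponent.

**Theorem 2.** *For every $\mathcal D$ and every $K>0$ there are $c,C>0$ such that, for all $T\ge2$,*
$$
\exp\Big(-\frac{\pi\delta_0^2K^2}{\lambda_1-\lambda_0}\,T\Big)\le\mathcal E(T)\le C\exp\Big(-\frac{c\,T}{\log T}\Big).
$$

**Corollary 3.** *For small $\rho$, the minimal time needed to invert the ensemble with accuracy $\rho$ lies between $c\log\frac1\rho$ and $C\log\frac1\rho\,\log\log\frac1\rho$.*

**Remark 4.**

- Theorem 1(a) removes the RWA term from (4), as well as the smallness assumption on $\varepsilon_1$. It answers the question of [14, Remark 6] positively and gives the rate $1/T$ at fixed amplitude.
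- By Theorem 1(b), a slow chirp of fixed amplitude inverts when an odd number of odd integers lie between $\lambda/\nu_1$ and $\lambda/\nu_0$. When that number is even, the population returns to its initial level. In particular, inversion fails completely for $3\nu_0<\lambda<\min(5\nu_0,\nu_1)$, so the constant $3$ in (a) is sharp, as the simulations of [14] suggested. The failure shown in [14, Figure 2] is the case $\lambda=1$, $\nu_0=1/4$, $\nu_1=5/4$, where $\Pi>0$.
- The new part of Theorem 2 is the upper bound. The lower bound is a form of the classical energy inequality for the Zakharov–Shabat system (see [5]). We include a short proof of it.

**Remark 5.** We do not know whether the factor $\log T$ can be removed. The proof of the upper bound uses a genericity argument and gives no explicit value of $c$. When $\lambda_1<3\lambda_0$, that argument can be avoided (Remark 15).

Theorems 1 and 2 are proved in Sections 3 and 4, after the following application.

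## 2 Application to ensemble operator controllability

Equip $\mathcal F=C^0(\mathcal D,\mathrm{SU}_2)$ with the distance given by the uniform operator norm. We say that $M\in\mathcal F$ is *reached with accuracy $\rho$ in time $T$* if, for some control bounded by $K$ and of duration at most $T$, the propagator of (1) is within $\rho$ of $M$. A subset of $\mathcal F$ is *rapidly reachable* if, for every $\eta>0$, there is $C_\eta$ such that all its elements are reached with any accuracy $\rho\in(0,\frac12)$ in time $C_\eta\rho^{-\eta}$. Errors and durations add under concatenation, so this property is stable under finite products.

**Theorem 6.** *For every $\mathcal D$ and $K>0$, every $M\in C^\infty(\mathcal D,\mathrm{SU}_2)$ is rapidly reachable.*

By density, every element of $\mathcal F$ can be approached. This was proved in [14, Theorem 10] for $\lambda_1<3\lambda_0$, without a rate. For a driftless ensemble with two controls, the construction of Liang and Cheng [12] gives the rate $T^{-1+\eta}$.

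We combine Theorem 2 with the refocusing recursion of Sardharwalla, Cubitt, Harrow and Linden [15] and with Fourier synthesis in the spirit of [18, 12]. Set $X_0=-i\lambda\sigma_z$ and $X_1=-i\delta\sigma_x$.

**Lemma 7.** *For $X\in\{X_0,X_0+KX_1\}$ and $|t|\le1$, $e^{tX}$ is reached with accuracy $\rho\in(0,\frac12)$ in time $C\log^4(1/\rho)$.*

*Proof.* Constant controls handle $t\ge0$. It remains to reach $Q^{-1}$, where $Q=e^{tX}$ and $0\le t\le t_0$, for some fixed $t_0>0$.

Replacing $w$ by $-w$ changes a propagator $U$ into $U^\sigma=\sigma_zU\sigma_z$. By Theorem 2, for every $\rho'\in(0,\frac12)$, some antidiagonal $P\in\mathcal F$ is reached with accuracy $\rho'$ in time $C\log^2(1/\rho')$. So is $P^\sigma=P^{-1}$. Put
$$
\Theta(U)=U\,U^\sigma P\,U\,U^\sigma P^{-1}.
$$
For $Z\in\mathfrak{su}_2$, the matrix $Z+\sigma_zZ\sigma_z$ is a multiple of $\sigma_z$ and so anticommutes with $P$. The linear part of $\Theta$ at $I$ therefore vanishes, and $\|\Theta(U)-I\|\le c_0\|U-I\|^2$ with an absolute constant $c_0\ge1$.

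Choose $t_0$ so that $c_0\|Q-I\|\le\frac12$. Then $\|\Theta^k(Q)-I\|\le2^{-2^k}$. Moreover, $\Theta^k(Q)$ is a word of length at most $2\cdot4^k$ in $Q,Q^\sigma,P^{\pm1}$, and it begins with $Q$. Deleting that letter leaves a word within $2^{-2^k}$ of $Q^{-1}$. Take the least $k$ with $2^{-2^k}\le\rho/2$, and $\rho'=4^{-k-1}\rho$. ∎

We use Suzuki's product formulas [17, 2] in the following form. For every even $N$ there is $C_N$ such that, given $Z_1,\dots,Z_m\in C^0(\mathcal D,\mathfrak{su}_2)$ and $n\ge1$, some product $U$ of at most $C_Nmn$ factors $e^{tZ_j}$, $|t|\le1$, satisfies
$$
\big\|U-e^{Z_1+\dots+Z_m}\big\|\le C_N\Big(\sum_j\|Z_j\|\Big)^{N+1}n^{-N}. \tag{5}
$$
Apply this to $tX_1=\frac tK(X_0+KX_1)-\frac tKX_0$, with $N$ large and $n$ of order $\rho^{-1/N}$. Together with Lemma 7, it shows that $\{e^{tX_0},e^{tX_1}:|t|\le1\}$ is rapidly reachable.

**Lemma 8.** *For $f\in C^\infty(\mathcal D,\mathbb R)$, the maps $e^{if\sigma_x}$ and $e^{if\sigma_y}$ are rapidly reachable.*

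*Proof.* For real $a,b$, let
$$
Z_{a,b}=e^{aX_0}e^{bX_1}X_0e^{-bX_1}e^{-aX_0}
=-i\lambda\Big[\cos(2b\delta)\sigma_z+\sin(2b\delta)\big(\sin(2a\lambda)\sigma_x-\cos(2a\lambda)\sigma_y\big)\Big].
$$
Fixed linear combinations of the four maps $Z_{\pm a,\pm b}$ give $i\lambda\sin(2a\lambda)\sin(2b\delta)\sigma_x$ and $i\lambda\cos(2a\lambda)\sin(2b\delta)\sigma_y$.

Extend $f/\lambda$ to a smooth function with compact support in some square $(0,R)^2$, and expand it in a sine–sine or cosine–sine series. With $h=\pi/(2R)$ and $\star\in\{x,y\}$, we get
$$
if\sigma_\star=\sum_{j,k\in\mathbb Z}c_{jk}Z_{jh,kh},
$$
where the $c_{jk}$ are real and decay faster than any power.

Let $0<\eta<1/5$ and $n=\lceil\rho^{-\eta}\rceil$. Keep the terms with $|j|,|k|\le n$ and apply (5) with $N>2/\eta$. Both steps cause an error $O(\rho^2)$. The resulting product has $O(n^3)$ factors, each of which is a product of $O(n)$ flows $e^{tX_0}$, $e^{tX_1}$ with $|t|\le1$. Reach each flow with accuracy $\rho^2$, in time $O(\rho^{-2\eta})$. The total error is $O(\rho^{2-4\eta})=o(\rho)$ and the total time is $O(\rho^{-6\eta})$. ∎

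*Proof of Theorem 6.* The map
$$
(a_1,a_2,a_3)\mapsto e^{ia_1\sigma_x}e^{ia_2\sigma_y}\,e^{i\pi\sigma_x/4}e^{ia_3\sigma_y}e^{-i\pi\sigma_x/4}
$$
is a local diffeomorphism from $(\mathbb R^3,0)$ to $(\mathrm{SU}_2,I)$. By Lemma 8, every smooth map uniformly close to $I$ is therefore rapidly reachable. Since $\mathcal D$ is convex and $\mathrm{SU}_2$ is connected, $M$ is smoothly homotopic to $I$. It is thus a finite product of such maps. ∎

## 3 Proof of Theorem 1

### 3.1 The rotating frame

As in [14], let
$$
A(\vartheta)=\begin{pmatrix}0&e^{i\vartheta}\\e^{-i\vartheta}&0\end{pmatrix},\qquad
B(\vartheta)=\begin{pmatrix}0&-ie^{i\vartheta}\\ie^{-i\vartheta}&0\end{pmatrix}.
$$
For $p=(\lambda,\nu,g)\in(0,\infty)^2\times\mathbb R$, set
$$
H_p(\vartheta)=(\lambda-\nu)\sigma_z+g\sigma_x+gA(\vartheta).
$$
Write $g(s)=\varepsilon_1\delta u(s)$, $p(s)=(\lambda,\nu(s),g(s))$ and $\vartheta(t)=2\phi(t)$. The components of $\Psi=e^{i\phi\sigma_z/2}\psi$ have the same moduli as those of $\psi$, and
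$$
i\dot\Psi=H_{p(\varepsilon t)}(\vartheta(t))\,\Psi,\qquad\dot\vartheta=4\nu(\varepsilon t). \tag{6}
$$

### 3.2 Idea of the proof

The RWA discards the term $gA(\vartheta)$. We keep it, and follow an eigenfunction of the Floquet operator
$$
\mathcal K_p=-4i\nu\,\partial_\vartheta+H_p(\vartheta).
$$
This operator is self-adjoint on $L^2(\mathbb R/2\pi\mathbb Z,\mathbb C^2)$, taken with the normalized measure. It has domain $H^1$ and compact resolvent. We first bound its spectral gap from below, and then prove an adiabatic estimate in terms of that gap.

### 3.3 The Floquet gap

Let $V_p\in\mathrm{SU}_2$ be the propagator of $i\dot\Psi=H_p(4\nu t)\Psi$ over the period $[0,\pi/(2\nu)]$. Write its eigenvalues as $e^{\pm i\pi\omega/(2\nu)}$, with $\omega=\omega(p)\in[0,2\nu]$.

The identity $\mathcal K_pF=\xi F$ means that $e^{-i\xi t}F(4\nu t)$ solves this periodic equation. Hence the spectrum of $\mathcal K_p$ is $\pm\omega+4\nu\mathbb Z$, and $\omega$ is simple if and only if $V_p\ne\pm I$. The continuous function
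$$
\gamma(p)=2\min(\omega,2\nu-\omega)
$$
is positive exactly in that case. It is then the distance from $\omega$ to the rest of the spectrum.

Point 1 below is the avoided crossing of quasienergies of equal parity, which is familiar in physics. We prove it by applying to Shirley's matrix [16] the recurrence argument behind Ince's theorem on the Mathieu equation [7].

**Lemma 9.**

1. *If $g\ne0$, then $\gamma(p)>0$.*
2. *If $g=0$ and $\cos\frac{\pi\lambda}{2\nu}\ne0$, then $\gamma(p)>0$. The eigenfunction for $\omega$ takes values in $\mathbb Ce_1$ if this cosine is negative, and in $\mathbb Ce_2$ if it is positive.*
3. *On each compact subset of $\{0<\lambda<3\nu\}$, one has $\gamma(p)\ge c\,(|\lambda-\nu|+|g|)$.*

*Proof.* In the orthonormal basis $f_{2k-1}=e^{ik\vartheta}e_1$, $f_{2k}=e^{ik\vartheta}e_2$, $k\in\mathbb Z$, we have
$$
\mathcal K_pf_n=\big((2n+1)\nu-(-1)^n\lambda\big)f_n+g(f_{n-1}+f_{n+1}). \tag{7}
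$$
Let $g\ne0$, and let $x,y\in\ell^2(\mathbb Z)$ be the coefficient sequences of two eigenfunctions with the same eigenvalue. By (7), $x_ny_{n+1}-x_{n+1}y_n$ is independent of $n$. It tends to zero at infinity, so it vanishes. A solution of the recurrence is determined by two consecutive terms, hence $x$ and $y$ are proportional. This proves point 1.

If $g=0$, then $V_p$ is diagonal, and its eigenvalue on $e_1$ is $ie^{-i\pi\lambda/(2\nu)}$, with imaginary part $\cos\frac{\pi\lambda}{2\nu}$. The eigenfunction for $\omega$ corresponds to the eigenvalue $e^{-i\pi\omega/(2\nu)}$, which lies in the lower half-plane. This proves point 2.

By points 1 and 2, on $\{0<\lambda<3\nu\}$ the gap can vanish only where $q=|\lambda-\nu|+|g|$ does. By compactness, it suffices to prove point 3 for small $q$. Since $A$ has mean zero,
$$
V_p=I-\frac{i\pi}{2\nu}\big((\lambda-\nu)\sigma_z+g\sigma_x\big)+O(q^2).
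$$
As $\|V_p-I\|=2\sin\frac{\pi\omega}{4\nu}$, we obtain $\gamma=2\omega\ge cq$. ∎

### 3.4 The adiabatic estimate

Suppose that $\gamma(p(s))>0$ on $[0,1]$. The operator $\mathcal K_p:H^1\to L^2$ is affine in $p$ and has the real matrix (7). We can therefore choose a normalized eigenfunction $F(\cdot,s)$ for $\omega(p(s))$ that has real Fourier coefficients and is $C^2$ in $s$ with values in $H^1$. Primes denote derivatives in $s$.

Since the coefficients are real, $\langle F,F'\rangle=0$. Since the periodic equation is unitary, $|F(\vartheta,s)|=1$ for all $\vartheta$. Put $k_1=|\nu'|+|g'|$ and $k_2=|\nu''|+|g''|$.

**Lemma 10.** *Assume in addition that $p(s)$ stays in a compact set $\mathcal P\subset(0,\infty)^2\times\mathbb R$. The solution of (6) with $\Psi(0)=F(\vartheta(0),0)$ satisfies, for some real $\theta$,*
$$
\big|\Psi(T)-e^{i\theta}F(\vartheta(T),1)\big|\le C\varepsilon\Big[\max_{[0,1]}\frac{k_1}{\gamma^2}+\int_0^1\Big(\frac{k_1^2}{\gamma^3}+\frac{k_2}{\gamma^2}\Big)ds\Big],
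$$
*where $C$ depends only on $\mathcal P$.*

*Proof.* Let $R$ be the inverse of $\mathcal K-\omega$ on $F^\perp$, extended by $RF=0$. Since $\|f\|_{H^1}\le C(\|(\mathcal K-\omega)f\|_{L^2}+\|f\|_{L^2})$ and $\gamma\le C$, we have $\|R\|_{L^2\to H^1}\le C/\gamma$. We also have $\|\mathcal K^{(j)}\|_{H^1\to L^2}\le Ck_j$ for $j=1,2$, and $|\omega'|=|\langle F,\mathcal K'F\rangle|\le Ck_1$.

Set $G=RF'$, so that $(\mathcal K-\omega)G=F'$ and $\langle F,G\rangle=0$. Differentiating these identities and the eigenvalue equation gives
$$
\begin{aligned}
F'&=-R\mathcal K'F,\\
F''&=-2R(\mathcal K'-\omega')F'-R\mathcal K''F-\|F'\|_{L^2}^2F,\\
G'&=RF''-R(\mathcal K'-\omega')G-\langle F',G\rangle F .
\end{aligned}
$$
Therefore, in $H^1$ and hence uniformly in $\vartheta$,
$$
\|F'\|\le \frac{Ck_1}{\gamma},\quad
\|F''\|\le C\Big(\frac{k_1^2}{\gamma^2}+\frac{k_2}{\gamma}\Big),\quad
\|G\|\le \frac{Ck_1}{\gamma^2},\quad
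\|G'\|\le C\Big(\frac{k_1^2}{\gamma^3}+\frac{k_2}{\gamma^2}\Big).
$$
The equations satisfied by $F$ and $G$ show that both are $C^1$ in $(\vartheta,s)$. Define
$$
\Psi_{\rm a}(t)=e^{-i\int_0^t\omega}\,(F+i\varepsilon G)(\vartheta(t),\varepsilon t).
$$
Then
$$
i\dot\Psi_{\rm a}-H_p\Psi_{\rm a}=e^{-i\int_0^t\omega}\big(\omega-\mathcal K+i\varepsilon\partial_s\big)(F+i\varepsilon G)=-\varepsilon^2e^{-i\int_0^t\omega}\,G'.
$$
Duhamel's formula on $[0,1/\varepsilon]$ and unitarity give the result. ∎

*Proof of Theorem 1.* The two diagonal entries of a unitary $2\times2$ matrix have the same modulus, and so do the two off-diagonal entries. It therefore does not matter whether $F(\cdot,0)$ takes values in $\mathbb Ce_1$ or in $\mathbb Ce_2$. By Lemma 9, $F(\cdot,0)$ and $F(\cdot,1)$ take values in different coordinate axes if $\Pi<0$, and in the same axis if $\Pi>0$.

In case (b), Lemma 9 gives $\gamma>0$ on the compact set of all pairs $(s,d)$. Lemma 10 then gives the bound $C\varepsilon_2$.

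In case (a), we have $\lambda/\nu_1<1<\lambda/\nu_0<3$, so $\Pi<0$. For $\varepsilon_1\le\bar\varepsilon$, the points $p(s)$ lie in a fixed compact subset of $\{0<\lambda<3\nu\}$. The quantity $|\lambda-\nu(s)|$ is bounded below near $s=0$ and $s=1$, and $u$ is bounded below elsewhere. Hence
$$
\gamma\ge c\,(|\lambda-\nu|+g)\ge c'\,(|\lambda-\nu|+\varepsilon_1). \tag{8}
$$
Moreover, $k_1,k_2\le C$ and $k_1^2\le C(\nu'+\varepsilon_1)$. Since
$$
\int_0^1\frac{\nu'+\varepsilon_1}{(|\lambda-\nu|+\varepsilon_1)^3}\,ds\le\int_{\mathbb R}\frac{dx}{(|x|+\varepsilon_1)^3}+\frac1{\varepsilon_1^2}=\frac2{\varepsilon_1^2},
$$
Lemma 10 bounds the error by $C\varepsilon/\varepsilon_1^2=C\varepsilon_2/\varepsilon_1$. ∎

## 4 Proof of Theorem 2

### 4.1 Idea of the proof

We replace the sinusoid in (3) by a general waveform, which is repeated while being slowly deformed.

**Definition 11.** A *block* is a pair $b=(L,w)$ with $L>0$ and $w\in L^\infty([0,L],\mathbb R)$, $\|w\|_\infty<K$. Its propagator at time $L$ is denoted by $W_b(d)$. The block is *regular* if $W_b(d)\ne\pm I$ for all $d\in\mathcal D$. An *elementary path* of blocks either moves $w$ along a segment with $L$ fixed, or changes affinely the length of a final interval on which $w$ vanishes.

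Along an elementary path, $W_b(d)$ is an entire function of the path parameter.

For $W\in\mathrm{SU}_2\setminus\{\pm I\}$, let $\ell_+(W)$ and $\ell_-(W)$ be the eigenlines whose eigenvalues lie in the upper and lower half-plane, respectively. We use the unitarily invariant distance $\operatorname{dist}(\mathbb Cx,\mathbb Cy)=|\det(x,y)|$, where $x,y$ are unit vectors. Note that $\operatorname{dist}(\mathbb C\psi,\mathbb Ce_1)=|\psi_2|$.

We show that $\ell_\pm$ can be transported along paths of regular blocks with almost exponential accuracy (Section 4.2), and that regular blocks can be joined to a short block of zero control (Section 4.3). Transport alone never exchanges $\ell_+$ and $\ell_-$. The exchange comes from the exact identity
$$
\ell_+(W)=\ell_-(W^3)\qquad\text{if }|\operatorname{tr}W|<1. \tag{9}
$$
Indeed, the eigenvalue of $W$ on $\ell_+(W)$ is then $e^{i\theta}$ with $\pi<3\theta<2\pi$. A rough inversion (Section 4.4) is enough to ensure $|\operatorname{tr}W|<1$.

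### 4.2 A discrete adiabatic theorem

Discrete adiabatic theorems with polynomial error can be found in [4, 3]. The proof below uses iteration with Cauchy estimates, as in exponential averaging [13].

**Lemma 12.** *Let $W(s,d)$ be jointly continuous, and holomorphic in $s$, for $s$ in a complex neighbourhood of $[0,1]$ and $d\in\mathcal D$. Assume that $W(s,d)\in\mathrm{SU}_2\setminus\{\pm I\}$ for $s\in[0,1]$. There are $c,C$ such that, for every $Y\ge2$, one can find $s_1,\dots,s_n\in[0,1]$ with $n\le CY\log Y$ and*
$$
\operatorname{dist}\Big(W(s_n,d)\cdots W(s_1,d)\,\ell_\pm(W(0,d)),\ \ell_\pm(W(1,d))\Big)\le Ce^{-cY}\qquad\text{for all }d\in\mathcal D .
$$

*Proof.* Since $\ell_-=\ell_+^\perp$, it suffices to treat $\ell_+$.

*Local coordinates.* Fix $a\in[0,1]$ and $d\in\mathcal D$. Take an orthonormal eigenbasis of $W(a,d)$ whose first vector lies in $\ell_+$, and represent the line $\mathbb C(1,\zeta)$ by $\zeta$. The distance between the lines represented by $\zeta$ and $\zeta'$ is at most $|\zeta-\zeta'|$.

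The matrix $W(s,d)$ acts by a Möbius map $\Phi(s,\cdot)$. We have $\Phi(a,\zeta)=e^{-2i\theta}\zeta$, where $|e^{-2i\theta}-1|$ is bounded below uniformly. By the implicit function theorem and compactness, there are $r_0>0$ and $\Lambda\ge1$, independent of $a$, $d$ and the basis, and a holomorphic function $\Gamma$ on $\{|s-a|<r_0,\ |y|<r_0\}$ such that
$$
\Phi(s,\Gamma(s,y))=\Gamma(s,y)+y,\qquad\Gamma(a,0)=0,\qquad|\partial_s\Gamma|,|\partial_y\Gamma|\le\Lambda. \tag{10}
$$
For $s\in[0,1]$ with $|s-a|<r_0$, the fixed point $\Gamma(s,0)$ represents $\ell_+(W(s,d))$, by continuity.

*The schedule.* Let $f$ be the entire function with $f'(z)$ proportional to $e^{-\cosh z}$, $f(-\infty)=0$ and $f(+\infty)=1$. On the strip $|\operatorname{Im}z|\le1$ we have $\operatorname{Re}\cosh z\ge\frac14e^{|\operatorname{Re}z|}$. Hence there is $C_0\ge1$ such that, on this strip, $|f|\le C_0$ and
$$
|f(z)-f(\pm\infty)|\le C_0\exp\big(-\tfrac14e^{|\operatorname{Re}z|}\big)\qquad\text{for }\pm\operatorname{Re}z\ge0. \tag{11}
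$$
Divide $[0,1]$ into intervals $[a,a+h]$ of equal length, with $4\Lambda C_0h<r_0$. Their number is independent of $Y$, so it suffices to transport $\ell_+$ from $a$ to $a+h$. For $|\operatorname{Im}z|\le Y$, set
$$
s(z)=a+hf(z/Y).
$$

*An almost invariant family of lines.* Let $r=2\Lambda+1$ and $N=\lfloor Y/r\rfloor$. Starting from any constant $\zeta_{-1}$, define for $0\le k\le N$ and $|\operatorname{Im}z|\le Y-kr$
$$
\zeta_k(z)=\Gamma\big(s(z),\ \zeta_{k-1}(z+1)-\zeta_{k-1}(z)\big).
$$
These functions do not depend on the choice of $\zeta_{-1}$.

For real $x$, let $D_k(x)$ be the closed disc with centre $x$ and radius $Y-kr$. If $\chi$ is holomorphic near $D_k(x)$, Cauchy's inequality gives
$$
\sup_{z\in D_{k+1}(x)}|\chi(z+1)-\chi(z)|\le\frac1{2\Lambda}\sup_{D_k(x)}|\chi| .
$$
Using (10), we obtain by induction
$$
\sup_{D_k(x)}|\zeta_k-\zeta_{k-1}|\le2^{-k}\sup_{D_0(x)}|\zeta_0-\zeta_{-1}|. \tag{12}
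$$
For $\zeta_{-1}=0$, the last supremum is at most $\Lambda C_0h$. Thus $|\zeta_k|\le2\Lambda C_0h<r_0/2$ at each step, and the next function is well defined.

For every integer $j$, (10) and (12) give
$$
\big|\Phi(s(j),\zeta_N(j))-\zeta_N(j+1)\big|
=\big|(\zeta_N-\zeta_{N-1})(j)-(\zeta_N-\zeta_{N-1})(j+1)\big|\le2^{-N}r_0 . \tag{13}
$$

*The endpoints.* Let $J=\lceil Y(1+\log4Y)\rceil$. By (11), $s(z)$ is within $C_0he^{-Y}$ of $a$ on $D_0(-J)$, and within $C_0he^{-Y}$ of $a+h$ on $D_0(J)$. Sum (12) over $k$, with $\zeta_{-1}=0$ at $x=-J$ and with $\zeta_{-1}=\Gamma(a+h,0)$ at $x=J$. This yields
$$
|\zeta_N(-J)|\le r_0e^{-Y},\qquad|\zeta_N(J)-\Gamma(a+h,0)|\le r_0e^{-Y}.
$$
Each $W(s(j),d)$ acts isometrically on lines, so the errors (13) at most add up. The product $W(s(J-1),d)\cdots W(s(-J),d)$ therefore sends $\ell_+(W(a,d))$ to within
$$
2r_0\big(e^{-Y}+J2^{-N}\big)\le Ce^{-cY}
$$
of $\ell_+(W(a+h,d))$. The points $s(j)$ do not depend on $d$. ∎

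### 4.3 Joining regular blocks

The condition $W=\pm I$ has codimension three, as in the von Neumann–Wigner rule [19]. A path of blocks gives a family depending on three parameters $(s,\lambda,\delta)$, so genericity alone does not exclude degeneracies. However, rescaling the control has the same effect as changing $\delta$. A path of rescalings thus involves only two parameters.

Fix $\tau>0$ with $\tau\sqrt{\lambda_1^2+\delta_1^2K^2}<\pi$. The block $b_0=(\tau,0)$ has propagator $e^{-i\lambda\tau\sigma_z}$. It is regular, and
$$
\ell_+(W_{b_0})=\mathbb Ce_2,\qquad\ell_-(W_{b_0})=\mathbb Ce_1. \tag{14}
$$

**Lemma 13.** *Every regular block $(L,w)$ with $L\ge\tau$ can be joined to $b_0$ by finitely many elementary paths of regular blocks.*

*Proof.* For $v\in L^\infty([0,L],\mathbb R)$, let $W_v(\lambda,\mu)$ be the propagator of $\lambda\sigma_z+\mu v(t)\sigma_x$ at time $L$, and let $\hat v(\lambda)=\int_0^Lv(t)e^{2i\lambda t}dt$. Put $w_*=\frac K2\mathbf 1_{[0,\tau]}$. Then $\hat w_*$ does not vanish on $[\lambda_0,\lambda_1]$. Let $\mathcal U$ be an open ball around $w$ in $L^\infty$ that consists of regular blocks.

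*Step 1: small amplitudes.* Let $\Sigma=[\lambda_0,\lambda_1]\cap\frac\pi L\mathbb Z$. The numbers $\hat v(\lambda)$, $\lambda\in\Sigma$, are Fourier coefficients of $v$ with distinct indices of the same sign, so they can be varied independently in $\mathbb C$. A small perturbation of $w$ therefore ensures that none of the segments $[\hat v(\lambda),\hat w_*(\lambda)]$, $\lambda\in\Sigma$, contains zero. Consequently, there is an open ball $\mathcal U'\subset\mathcal U\setminus\{0\}$ such that $v_s=(1-s)v+sw_*$ satisfies
$$
|\hat v_s(\lambda)|\ge c
$$
for all $v\in\mathcal U'$, all $s\in[0,1]$ and all $\lambda$ in a fixed neighbourhood of $\Sigma$.

On that neighbourhood, the off-diagonal entries of $W_{v_s}(\lambda,\mu)$ have modulus $\mu|\hat v_s(\lambda)|+O(\mu^2)$. On the rest of $[\lambda_0,\lambda_1]$, we have $W_{v_s}(\lambda,\mu)=e^{-i\lambda L\sigma_z}+O(\mu)$, and the leading term stays away from $\pm I$. So there is $\mu_0\in(0,\delta_1)$ such that
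$$
W_{v_s}(\lambda,\mu)\ne\pm I\qquad\text{for }v\in\mathcal U',\ s\in[0,1],\ \lambda\in[\lambda_0,\lambda_1],\ 0<\mu\le\mu_0. \tag{15}
$$

*Step 2: the other amplitudes.* We claim that, for $\lambda,\mu>0$, the map $v\mapsto W_v(\lambda,\mu)\in\mathrm{SU}_2$ is a submersion at every $v\neq0$. If $U(t)$ is the propagator at time $t$, its differential is
$$
h\mapsto-i\mu\,U(L)\int_0^Lh(t)\,U(t)^{-1}\sigma_xU(t)\,dt .
$$
Suppose that this is not onto. Then there is a traceless Hermitian $X\ne0$ such that $UXU^{-1}=x_1\sigma_x+x_2\sigma_y+x_3\sigma_z$ has $x_1\equiv0$. The Bloch equations
$$
\dot x_1=-2\lambda x_2,\qquad\dot x_2=2\lambda x_1-2\mu vx_3
$$
give $x_2\equiv0$, and then $vx_3=0$ almost everywhere. Since $|x|$ is a nonzero constant, $v=0$. This proves the claim.

Let $v^0$ be the centre of $\mathcal U'$ and $\mathcal Q=[\lambda_0,\lambda_1]\times[\mu_0,\delta_1]$. By compactness, there is a finite-dimensional space $\mathcal V\subset L^\infty$ such that $(h,\lambda,\mu)\mapsto W_{v^0+h}(\lambda,\mu)$ is a submersion on a neighbourhood of $\{0\}\times\mathcal Q$ in $\mathcal V\times\mathbb R^2$. In that neighbourhood, the preimage of $\{\pm I\}$ is a manifold of dimension $\dim\mathcal V-1$. Its projection to $\mathcal V$ has measure zero. Together with (15), this provides $v\in\mathcal U'$ such that
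$$
W_v(\lambda,\mu)\ne\pm I\qquad\text{for }\lambda\in[\lambda_0,\lambda_1],\ 0<\mu\le\delta_1. \tag{16}
$$

*Step 3: the path.* With $\kappa=\mu_0/\delta_1$, consider the elementary paths
$$
(L,w)\to(L,v)\to(L,\kappa v)\to(L,\kappa w_*)\to(\tau,\kappa w_*)\to(\tau,0).
$$
The first stays in $\mathcal U$. The second consists of regular blocks by (16), and the third by (15). Along the last two, a block other than $b_0$ has control $\kappa'w_*$ with $0<\kappa'\le\kappa$. Setting $m=\kappa'\delta K/2$, the off-diagonal entries of its propagator have modulus
$$
\frac{m}{\sqrt{\lambda^2+m^2}}\,\sin\big(\tau\sqrt{\lambda^2+m^2}\big)>0 .
$$
These blocks are therefore regular too. ∎

### 4.4 A rough inversion

The next lemma is essentially the two-level case of [11, Theorem 1]. We give a short proof, uniform in $\delta$, based on the first change of variables of [14].

**Lemma 14.** *There is a block $b$ of length at least $\tau$ such that $|\operatorname{tr}W_b(d)|<1$ for all $d\in\mathcal D$.*

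*Proof.* Take the pulse (3) with $u(s)=\sin\pi s$, with $\nu$ affine from $\lambda_0/2$ to $2\lambda_1$, and with $\varepsilon=\varepsilon_1^{5/2}$. It suffices to show that the diagonal entries of its propagator tend to zero uniformly as $\varepsilon_1\to0$.

In (6), put $\chi=e^{iS}\Psi$, where $S=\frac{g}{2(\lambda+\nu)}B(\vartheta)$. This matrix vanishes at $t=0$ and $t=T$. The Hamiltonian of $\chi$ is
$$
H_p+i[S,H_p]-\tfrac12[S,[S,H_p]]-\dot S-\tfrac i2[S,\dot S]+O(\varepsilon_1^3).
$$
Since $\partial_\vartheta B=A$ and $i[B,\sigma_z]=-2A$, the term $gA$ cancels. The terms of order $\varepsilon_1^2$ are commutators of two off-diagonal matrices, so they are diagonal. The Hamiltonian is therefore
$$
\tilde H=H_0+\beta(t)\sigma_z+O(\varepsilon_1^3),\qquad H_0=(\lambda-\nu)\sigma_z+g\sigma_x,
$$
with $\beta$ real and $|\beta|\le C\varepsilon_1^2$.

Let $\Omega=\sqrt{(\lambda-\nu)^2+g^2}$. As in (8), $c(|\lambda-\nu|+\varepsilon_1)\le\Omega\le C$. Let $F_0(s)$ be a smooth real unit eigenvector of $H_0$ for $\Omega$. It goes from $\pm e_1$ to $\pm e_2$. Set $G_0=-F_0'/(2\Omega)$ and $m=\langle F_0,\sigma_zF_0\rangle$. Then
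$$
(H_0-\Omega)G_0=F_0',\qquad|G_0|\le C\Omega^{-2},\qquad|G_0'|\le C\Omega^{-3},\qquad|(\sigma_z-m)F_0|=g/\Omega .
$$
In particular, $\varepsilon|G_0|\le C\varepsilon_1^{1/2}$. The function $\chi_{\rm a}=e^{-i\int_0^t(\Omega+\beta m)}(F_0+i\varepsilon G_0)$ satisfies
$$
|i\dot\chi_{\rm a}-\tilde H\chi_{\rm a}|
\le\varepsilon^2|G_0'|+|\beta|\,|(\sigma_z-m)(F_0+i\varepsilon G_0)|+C\varepsilon_1^3
\le C\Big(\frac{\varepsilon^2}{\Omega^3}+\frac{\varepsilon_1^3}{\Omega}\Big).
$$
Because $\nu$ is affine, the integral of the right-hand side over $[0,1/\varepsilon]$ is at most
$$
C\big(\varepsilon\varepsilon_1^{-2}+\varepsilon^{-1}\varepsilon_1^3|\log\varepsilon_1|\big)=O\big(\varepsilon_1^{1/2}|\log\varepsilon_1|\big).
$$
Duhamel's formula concludes the proof. ∎

### 4.5 The upper bound

Let $b$ be given by Lemma 14, and let $b^3$ be the block made of three copies of $b$. Its propagator is $W_b^3$, and both blocks are regular. Lemma 13 provides a path from $b_0$ to $b$ and a path from $b^3$ to $b_0$. These paths are fixed independently of $T$, so the lengths of their blocks are bounded.

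Apply Lemma 12 to each elementary piece, and concatenate the resulting blocks. By (14) and (9), this control performs
$$
\mathbb Ce_2=\ell_+(W_{b_0})\ \longrightarrow\ \ell_+(W_b)=\ell_-(W_{b^3})\ \longrightarrow\ \ell_-(W_{b_0})=\mathbb Ce_1
$$
with error at most $Ce^{-cY}$ for all $d\in\mathcal D$. It is bounded by $K$ and lasts at most $CY\log Y$.

For large $T$, choose $Y=c_1T/\log T$ with $c_1$ small, and extend the control by zero up to time $T$. The extension does not change $|\psi_2|$. Bounded values of $T$ are covered by increasing $C$. ∎

### 4.6 The lower bound

Fix a control with $|w|\le K$, take $\delta=\delta_0$, and set $\mu=\delta_0K$. The function $\varphi(\lambda)=e^{-i\lambda T}\psi_2(T)$ is entire in $\lambda$. Since $|\psi(T)|\le e^{T|\operatorname{Im}\lambda|}$, we have $|\varphi|\le1$ on the lower half-plane.

Let $\lambda=-iy$ with $y>\mu$. The ratio $z=\psi_1/\psi_2$ satisfies
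$$
\dot z=-2yz-i\delta_0w\,(1-z^2),\qquad z(0)=0 .
$$
Its modulus decreases whenever $\mu/y\le|z|<1$, so $|z|\le\mu/y$ throughout. From $\dot\psi_2=(y-i\delta_0wz)\psi_2$ we get $\log|\varphi(-iy)|\ge-\mu^2T/y$. The Poisson inequality for the nonpositive subharmonic function $\log|\varphi|$ now gives
$$
-\frac{\mu^2T}{y}\le\Big(\frac1\pi\int_{\lambda_0}^{\lambda_1}\frac{y\,d\xi}{y^2+\xi^2}\Big)\log\max_{[\lambda_0,\lambda_1]}|\varphi| .
$$
Multiply by $y$ and let $y\to\infty$. Since $|\varphi|=|\psi_2(T)|$ for real $\lambda$, the lower bound follows, and Theorem 2 is proved. ∎

**Remark 15.** If $\lambda_1<3\lambda_0$, Lemmas 13 and 14 are not needed. Choose $\lambda_1/3<\nu_0<\lambda_0$ and $\nu_1>\lambda_1$. The half-period $w(t)=a\cos(2\nu t)$, $0\le t\le\pi/(2\nu)$, has propagator $-i\sigma_zV_p$, with $p=(\lambda,\nu,\delta a/2)$. Concatenating such half-periods with alternating signs produces the product of the corresponding matrices $V_p$, up to a diagonal unitary factor on the left. Let $(\nu,a)$ follow the segments
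$$
(\nu_0,0)\to(\nu_0,K)\to(\nu_1,K)\to(\nu_1,0),
$$
with the schedule of Lemma 12. By Lemma 9, $V_p\neq\pm I$ along this path, and its eigenlines are exchanged between the endpoints. In this range, the upper bound of Theorem 2 is thus achieved by a chirp whose amplitude and frequency are updated once per half-period.
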